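\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\RR{{\mathbb R}}
\newcommand\TT{{\mathbb T}}
\newcommand\TP{{\mathbb{TP}}}
\newcommand\cH{{\mathcal H}}
\newcommand\tconv{\operatorname{tconv}}
\newcommand\Sym{\operatorname{Sym}}

\begin{document}

\title{Tropical Halfspaces by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof, from the definitions, that a subset of tropical projective space is a tropical polytope if and
  only if it is a bounded intersection of finitely many closed tropical halfspaces. The halfspaces are found by rounding
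  an outside point to a finite grid, and the generators are found as coordinatewise suprema. No polarity, elimination,
  cell complex or prior separation theorem is needed. We also give a short proof of Joswig's description of halfspaces
  by the sign of the tropical determinant.
\end{abstract}

\maketitle

\section{Introduction}

For $x,y\in\RR^{d+1}$ and $\lambda\in\RR$, let $x\oplus y$ be the coordinatewise minimum of $x$ and $y$, and let
$\lambda\odot x=x+\lambda(1,\dots,1)$. A set closed under these two operations is \emph{tropically convex}. By the
distributive law, the smallest such set containing a finite set $V$ is
\[
  \tconv V=\Bigl\{\,\bigoplus_{v\in V}\lambda_v\odot v \Bigm| \lambda_v\in\RR\Bigr\},
\]
with $\tconv\emptyset=\emptyset$. These sets are the \emph{tropical polytopes} of Develin and Sturmfels~\cite{DS}. They
are viewed in the \emph{tropical projective space} $\TP^d=\RR^{d+1}/\RR(1,\dots,1)$.

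Joswig~\cite{J} defined halfspaces in $\TP^d$ and stated the analogue of the Minkowski--Weyl theorem for them
\cite[Theorem~3.6]{J}. This is Theorem~\ref{thm:main} below. His argument uses the claim that only finitely many
halfspaces are minimal among those containing a given tropical polytope. Gaubert and Katz~\cite{GK} showed that this
claim fails for $d\ge3$, although the theorem is true.

The shortest complete proof known to us is the one in \cite[Theorem~1]{GK}, which goes back to Butkovi\v{c} and
Heged\"us~\cite{BH} and to Gaubert~\cite{G}. It lists generators for a single halfspace, and then intersects the
halfspaces one at a time, each step taking place in a new space of coefficients. For the converse it combines three
results: finitely generated cones are closed, closed cones satisfy a separation theorem, and the first implication
applies to the polar cone, in twice the dimension. The inequalities obtained may have infinite coefficients, so one more
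step is needed to reach halfspaces in Joswig's sense; see Allamigeon and Katz~\cite[\S2.3]{AK}. Other approaches use the
double description method~\cite{AGG}, tropical Fourier--Motzkin elimination~\cite{AFGKL}, or lifts to ordinary polytopes
over Puiseux series~\cite{DY}.

In the proof given here each implication consists of one formula, \eqref{eq:round} or~\eqref{eq:sup}, and its direct
verification. Neither implication uses the other, there is no induction, and we never leave $\RR^{d+1}$. The only
preparation is the pair of elementary lemmas proved in Section~\ref{sec:sectors}. The saving is not due to the bounded
setting: by Remark~\ref{rem:infinite}, the same argument proves all of \cite[Theorem~1]{GK}.

Both formulas have precursors. The closest to~\eqref{eq:round} is the description of the extreme rays of the polar by
coverings with level sets, due to Allamigeon, Gaubert, and Katz~\cite[\S3]{AGK}. Joswig and Loho~\cite{JL} relate that
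description to Alexander duality of monomial ideals. Both papers take the finite exterior description as known. For the
other implication, the splitting into pieces defined by difference inequalities occurs in \cite[Proposition~20]{DS},
in~\cite{J}, and in Sergeev and Wagneur~\cite{SW}. There the pieces are handled by induction over their faces or by
Kleene stars. Up to exchanging min and max, the suprema~\eqref{eq:sup} are the columns of the dominator matrix of Johnson
and Kambites~\cite[\S2]{JK}. Our contribution is the proof itself. Rounding gives separation, finiteness and a real apex
in one step, and the suprema can be used without any theory of the pieces.

Section~\ref{sec:sign} is independent of Section~\ref{sec:main} and treats another main result of Joswig's paper,
\cite[Theorem~4.7]{J}, on the sign of the tropical determinant. We end with some comments on the limits of the method.

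\section{Sectors and Halfspaces}\label{sec:sectors}

As in~\cite{J} we assume $d\ge2$ and write $[d+1]=\{0,\dots,d\}$. The unit vectors are $e_0,\dots,e_d$, and vectors are
compared coordinatewise. We identify a subset of $\TP^d$ with its preimage in $\RR^{d+1}$. It is \emph{bounded} if all
the differences $y_i-y_j$ are bounded on it. For $k\in[d+1]$, let
\[
  x^{(k)}=(-x_k)\odot x
\]
be the representative of $x$ whose $k$-th coordinate is zero.

The \emph{tropical hyperplane} with \emph{apex} $a\in\RR^{d+1}$ consists of the points $y$ for which $\min_j(y_j-a_j)$ is
attained more than once. Its \emph{closed sector} $a+\bar S_i$ is the set where this minimum is attained at~$i$, and its
\emph{open sector} $a+S_i$ is the set where it is attained only at~$i$. A \emph{closed tropical halfspace} is a set
\begin{equation}\label{eq:halfspace}
  \cH(a,I)=\bigcup_{i\in I}\,(a+\bar S_i)
  =\Bigl\{\,y\Bigm|\min_{i\in I}(y_i-a_i)\le\min_{j\notin I}(y_j-a_j)\Bigr\},
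  \qquad\emptyset\ne I\subsetneq[d+1].
\end{equation}

The following two lemmas are standard. For the second, compare \cite[Proposition~9]{DS} and \cite[Proposition~2.9]{J}.

\begin{lem}\label{lem:convex}
  A closed tropical halfspace that contains $V$ contains $\tconv V$.
\end{lem}

\begin{proof}
  Each side of the inequality in~\eqref{eq:halfspace} is a function $\ell$ of $y$ with
  $\ell(\bigoplus_v\lambda_v\odot v)=\min_v(\lambda_v+\ell(v))$. So the inequality passes from $V$ to $\tconv V$.
\end{proof}

\begin{lem}\label{lem:member}
  A point $x$ lies in $\tconv V$ if and only if for every $k\in[d+1]$ there is a $v\in V$ with $x^{(k)}\le v^{(k)}$.
\end{lem}

\begin{proof}
  The relation $x^{(k)}\le v^{(k)}$ says that $x\le\lambda\odot v$ for some $\lambda$, with equality in coordinate~$k$.
  If $x=\bigoplus_v\lambda_v\odot v$, then a summand attaining the minimum in coordinate $k$ has this property.
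  Conversely, given such a vector $\lambda\odot v$ for each $k$, the coordinatewise minimum of these $d+1$ vectors
  is~$x$.
\end{proof}

\section{Exterior and Interior Descriptions}\label{sec:main}

To separate a point from a tropical polytope, we round its coordinates down, where possible, to coordinates of the
generators. Only finitely many apices can arise.

\begin{prop}\label{prop:exterior}
  Let $V$ be finite and non-empty, and let $D=\{v_i-v_j\mid v\in V,\ i,j\in[d+1]\}$. For each $x\notin\tconv V$ there is
  a closed tropical halfspace with apex in $D^{d+1}$ that contains $V$ and misses~$x$.
\end{prop}

\begin{proof}
  Choose an index $k$ for which the condition of Lemma~\ref{lem:member} fails. Replace $x$ by $x^{(k)}$ and each
  $v\in V$ by $v^{(k)}$, which does not change~$D$. Now
  \begin{equation}\label{eq:witness}
    \text{every $v\in V$ has a coordinate $i$ with $v_i<x_i$.}
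  \end{equation}
  So the set $I=\{i\mid v_i<x_i\text{ for some }v\in V\}$ is non-empty, and $k\notin I$. Define $a\in D^{d+1}$ by
  \begin{equation}\label{eq:round}
    a_i=\begin{cases}
      \max\{v_i\mid v\in V,\ v_i<x_i\}&\text{if $i\in I$,}\\
      \min\{v_i\mid v\in V\}&\text{if $i\notin I$.}
    \end{cases}
  \end{equation}
  For $v\in V$, the coordinate $i$ from~\eqref{eq:witness} lies in $I$ and satisfies $v_i\le a_i$. Hence
  \[
    \min_{i\in I}(v_i-a_i)\le0\le\min_{j\notin I}(v_j-a_j),
    \qquad\text{whereas}\qquad
    \min_{i\in I}(x_i-a_i)>0=x_k-a_k.
  \]
  Thus $\cH(a,I)$ contains $V$ but not $x$.
\end{proof}

In the other direction, we use that an intersection of closed sectors is closed under suprema.

\begin{prop}\label{prop:interior}
  A bounded intersection $Q$ of finitely many closed tropical halfspaces is a tropical polytope.
\end{prop}

\begin{proof}
  Choose one closed sector from each halfspace and intersect them. Then $Q$ is the union of the finitely many non-empty
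  sets $C$ obtained in this way. Each $C$ is defined by inequalities of the form $y_i\le y_j+\gamma$. For each $C$ and
  each $k\in[d+1]$, take the coordinatewise supremum
  \begin{equation}\label{eq:sup}
    g(C,k)=\sup\{y\in C\mid y_k=0\}.
  \end{equation}
  It is finite because $Q$ is bounded. It lies in $C$, because an inequality $y_i\le y_j+\gamma$ that holds throughout a
  set implies $\sup y_i\le\sup y_j+\gamma$. So the finite set $V$ of all the points $g(C,k)$ lies in $Q$, and
  $\tconv V\subseteq Q$ by Lemma~\ref{lem:convex}. On the other hand, each $x\in Q$ lies in some $C$, and then
  $x^{(k)}\le g(C,k)=g(C,k)^{(k)}$ for all~$k$. Hence $x\in\tconv V$ by Lemma~\ref{lem:member}.
\end{proof}

Together these give the main theorem.

\begin{thm}[{\cite[Theorem~3.6]{J}}]\label{thm:main}
  A subset of $\TP^d$ is a tropical polytope if and only if it is bounded and is the intersection of finitely many
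  closed tropical halfspaces.
\end{thm}

\begin{proof}
  Let $P=\tconv V$ with $V$ finite and non-empty. By Lemma~\ref{lem:member} we have $x_i-x_k\le\max D$ for all $x\in P$
  and all $i,k$, so $P$ is bounded. By Lemma~\ref{lem:convex} and Proposition~\ref{prop:exterior}, $P$ is the
  intersection of the finitely many halfspaces $\cH(a,I)\supseteq V$ with $a\in D^{d+1}$. The empty polytope is
  $\bar S_0\cap(-e_1+\bar S_1)$. The reverse implication is Proposition~\ref{prop:interior}.
\end{proof}

\begin{exmp}\label{exmp:tripod}
  Let $V=\{e_0,e_1,e_2\}\subset\TP^2$. For $k=0$ the generators become $(0,-1,-1)$, $(0,1,0)$ and $(0,0,1)$. Every point
  $(0,s,t)$ with $0<s,t\le1$ rounds to the origin and is cut off by $\bar S_1\cup\bar S_2$. For the point $(0,2,-3)$ no
  generator has a smaller last coordinate. Here $I=\{1\}$, and the halfspace is $(0,1,-1)+\bar S_1$.
\end{exmp}

\begin{rem}\label{rem:infinite}
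  Let $\TT=\RR\cup\{+\infty\}$, with $\min\emptyset=+\infty$. In min-plus notation, \cite[Theorem~1]{GK} says that a
  subset of $\TT^{d+1}$ consists of the tropical combinations, with coefficients in $\TT$, of a finite set $V$ if and
  only if it is defined by finitely many inequalities
  \[
    \min_i(\alpha_i+y_i)\le\min_j(\beta_j+y_j),\qquad\alpha,\beta\in\TT^{d+1}.
  \]
  Our argument gives this too. Lemma~\ref{lem:convex} holds for such inequalities. Lemma~\ref{lem:member} holds if $k$
  ranges over the finite coordinates of $x$ and $v_k$ is required to be finite. Their proofs are unchanged.

  In Proposition~\ref{prop:exterior}, form $I$ and the real numbers $a_i$, $i\in I$, from those generators that have
  $v_k$ finite, and use the inequality $\min_{i\in I}(y_i-a_i)\le y_k$. As before, it holds for these generators, fails
  at~$x$, and belongs to a finite list. It holds trivially for the generators with $v_k=+\infty$.

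  In Proposition~\ref{prop:interior}, replace the $i$-th sector by the set where $\alpha_i+y_i\le\beta_j+y_j$ for
  all~$j$. These inequalities pass to suprema of non-empty sets, and such suprema always exist in $\TT^{d+1}$. The
  generators are the points~\eqref{eq:sup}, for those pairs $(C,k)$ for which the set in~\eqref{eq:sup} is non-empty.
\end{rem}

\section{The Sign of the Tropical Determinant}\label{sec:sign}

Fix $p_1,\dots,p_d\in\RR^{d+1}$. For a permutation $\sigma\in\Sym(d+1)$ of $[d+1]$, put
$p(\sigma)=p_{1,\sigma(1)}+\dots+p_{d,\sigma(d)}$. The \emph{tropical determinant} of the matrix with rows
$x,p_1,\dots,p_d$ is $\min_\sigma\bigl(x_{\sigma(0)}+p(\sigma)\bigr)$. Call $\sigma$ \emph{optimal for $x$} if it attains
this minimum. The \emph{tropical sign} $\tau(x)$ is the sign of the optimal permutation if there is only one, and $0$
otherwise. It depends only on the classes of the rows in $\TP^d$.

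The proof of the next theorem in~\cite{J} uses minimal halfspaces for the first assertion and two families of matrices
for the second. We expand along the first row instead, as in the tropical Cramer rule of Richter-Gebert, Sturmfels, and
Theobald~\cite[\S5]{RST}. The trees used for the converse are the linkage trees of Sturmfels and Zelevinsky~\cite{SZ}.

\begin{thm}[{\cite[Theorem~4.7]{J}}]\label{thm:sign}
  There are $a\in\RR^{d+1}$ and a possibly empty set $K\subsetneq[d+1]$ such that
  \[
    \{x\in\TP^d\mid\tau(x)=1\}=\bigcup_{k\in K}(a+S_k).
  \]
  Conversely, for every $a$ and every non-empty $K\subsetneq[d+1]$, this equation holds for suitable $p_1,\dots,p_d$.
\end{thm}

\begin{proof}
  Let $c_k$ be the minimum of $p(\sigma)$ over all $\sigma$ with $\sigma(0)=k$, and let $\Sigma_k$ be the set of those
  $\sigma$ that attain it. The permutations optimal for $x$ form the disjoint union of the sets $\Sigma_k$ for which
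  $x_k+c_k$ is minimal. Therefore $\tau(x)=1$ if and only if $x$ lies in an open sector $-c+S_k$ for which $\Sigma_k$
  consists of a single even permutation. Not every $k$ has this property. Indeed, if $\sigma$ is optimal for $x=p_1$,
  then so is $\sigma\circ(0\ 1)$, and hence some $\Sigma_k$ contains an odd permutation.

  For the converse, choose a spanning tree of the complete bipartite graph with parts $K$ and $[d+1]\setminus K$. Let
  $E_1,\dots,E_d$ be its edges, and put $p_r=a-e_i-e_j$ for $E_r=\{i,j\}$. Then
  \[
    p(\sigma)=(a_0+\dots+a_d)-a_{\sigma(0)}-\#\{r\ge1\mid\sigma(r)\in E_r\}.
  \]
  For each $k$, exactly one permutation $\sigma_k$ has $\sigma_k(0)=k$ and $\sigma_k(r)\in E_r$ for all $r\ge1$. It
  sends $r$ to the end of $E_r$ farther from~$k$; working outwards from $k$, the nearer end is always already taken.
  Thus $\Sigma_k=\{\sigma_k\}$, and $-c=a$ in $\TP^d$. If $E_r=\{k,l\}$, then $\sigma_l=\sigma_k\circ(0\ r)$. So the
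  sign of $\sigma_k$ alternates along the edges of the tree. It therefore takes one value on $K$ and the opposite value
  on the complement. Exchanging $p_1$ and $p_2$ if necessary makes the value on $K$ equal to~$1$.
\end{proof}

\section{Concluding Remarks}

The two constructions in Section~\ref{sec:main} are explicit, but they make no attempt to be irredundant.

\begin{enumerate}
\item For $n$ generators, rounding produces at most $(d+1)(n+1)^d$ halfspaces. Indeed, once $k$ is fixed, each index
  $i\ne k$ either lies outside $I$ or lies in $I$ with one of at most $n$ values of~$a_i$. For $m$ halfspaces,
  \eqref{eq:sup} produces at most $(d+1)d^m$ generators. For computations the methods of \cite{AGG,AGK} are more
  suitable.
\item The rounded halfspaces need not be minimal, and their apices may lie outside the polytope, as $(0,1,-1)$ does in
  Example~\ref{exmp:tripod}. Minimal halfspaces are characterized in~\cite{GK}, and irredundant exterior descriptions
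  in~\cite{AK}. Our argument does not recover these finer results.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AFGKL}
X.~Allamigeon, U.~Fahrenberg, S.~Gaubert, R.~D. Katz, and A.~Legay,
\emph{Tropical Fourier--Motzkin elimination, with an application to real-time verification},
Internat. J. Algebra Comput. \textbf{24} (2014); arXiv:1308.2122.

\bibitem{AGG}
X.~Allamigeon, S.~Gaubert, and \'E.~Goubault,
\emph{The tropical double description method},
Proceedings of STACS 2010; arXiv:1001.4119.

\bibitem{AGK}
X.~Allamigeon, S.~Gaubert, and R.~D. Katz,
\emph{Tropical polar cones, hypergraph transversals, and mean payoff games},
Linear Algebra Appl. \textbf{435} (2011); arXiv:1004.2778.

\bibitem{AK}
X.~Allamigeon and R.~D. Katz,
\emph{Minimal external representations of tropical polyhedra},
J. Combin. Theory Ser.~A \textbf{120} (2013); arXiv:1205.6314.

\bibitem{BH}
P.~Butkovi\v{c} and G.~Heged\"us,
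\emph{An elimination method for finding all solutions of the system of linear equations over an extremal algebra},
Ekonom.-Mat. Obzor \textbf{20} (1984).

\bibitem{DS}
M.~Develin and B.~Sturmfels,
\emph{Tropical convexity},
Doc. Math. \textbf{9} (2004); arXiv:math/0308254.

\bibitem{DY}
M.~Develin and J.~Yu,
\emph{Tropical polytopes and cellular resolutions},
Experiment. Math. \textbf{16} (2007); arXiv:math/0605494.

\bibitem{G}
S.~Gaubert,
\emph{Th\'eorie des syst\`emes lin\'eaires dans les dio\"{\i}des},
Th\`ese, \'Ecole des Mines de Paris, 1992.

\bibitem{GK}
S.~Gaubert and R.~D. Katz,
\emph{Minimal half-spaces and external representation of tropical polyhedra},
J. Algebraic Combin. \textbf{33} (2011), 325--348; arXiv:0908.1586.

\bibitem{JK}
M.~Johnson and M.~Kambites,
\emph{Convexity of tropical polytopes},
Linear Algebra Appl. \textbf{485} (2015); arXiv:1411.1630.

\bibitem{J}
M.~Joswig,
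\emph{Tropical halfspaces},
Combinatorial and Computational Geometry, MSRI Publ. \textbf{52}, 2005; arXiv:math/0312068.

\bibitem{JL}
M.~Joswig and G.~Loho,
\emph{Monomial tropical cones for multicriteria optimization},
SIAM J. Discrete Math. \textbf{34} (2020); arXiv:1707.09305.

\bibitem{RST}
J.~Richter-Gebert, B.~Sturmfels, and T.~Theobald,
\emph{First steps in tropical geometry},
Idempotent Mathematics and Mathematical Physics, Contemp. Math. \textbf{377}, 2005.

\bibitem{SW}
S.~Sergeev and E.~Wagneur,
\emph{Basic solutions of systems with two max-linear inequalities},
Linear Algebra Appl. \textbf{435} (2011); arXiv:1002.0758.

\bibitem{SZ}
B.~Sturmfels and A.~Zelevinsky,
\emph{Maximal minors and their leading terms},
Adv. Math. \textbf{98} (1993).

\end{thebibliography}

\end{document}
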